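\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\T{\mathsf T}\def\sM{\mathsf M}\def\sS{\mathsf S}
\def\sG{\mathsf G}\def\sI{\mathsf I}
\def\e{\mathbf e}\def\bphi{\bm\varphi}\def\bxi{\bm\xi}\def\bzeta{\bm\zeta}
\def\va{\mathbf a}\def\vb{\mathbf b}\def\vr{\mathbf r}\def\vu{\mathbf u}
\def\vx{\mathbf x}\def\vy{\mathbf y}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cP{\mathcal P}

\begin{document}

\title[Maximal operators on Weyl sums]{Maximal Operators on Weyl Sums below the Vinogradov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
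We study the $L^\rho$-norm of the supremum of a Weyl sum of degree $d$ and length $N$ over some of its coefficients. Let $\tau$ be the sum of the degrees of the remaining monomials. The norm is known to be $N^{1-\tau/\rho+o(1)}$ for $\rho\ge d(d+1)$, the critical exponent of the Vinogradov Mean Value Theorem. We obtain an asymptotic formula for it when $\rho>d(d+1)$, and also when
$$
\rho>\frac{\tau}{\tau+1}\left(d(d+1)+32d^{2/3}\right).
$$
The main tool is a convexity inequality which links the frequencies of large Weyl sums of three different lengths.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up and motivation}
Let $d\ge3$ and $1\le k<d$ be integers, and let $\bphi=(\varphi_1,\ldots,\varphi_d)$ list the monomials of degrees $1,\ldots,d$ in some order, so that
\begin{equation}\label{eq:phi}
\{\varphi_1(T),\ldots,\varphi_d(T)\}=\{T,\ldots,T^d\}.
\end{equation}
Write $\T_m=(\R/\Z)^m$ and $\e(z)=\exp(2\pi iz)$. For $\vx\in\T_k$ and $\vy\in\T_{d-k}$ put
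$$
S_{\bphi}(\vx,\vy;N)=\sum_{n=1}^N\e\Bigl(\sum_{j=1}^kx_j\varphi_j(n)+\sum_{j=1}^{d-k}y_j\varphi_{k+j}(n)\Bigr).
$$
Our subject is the norm of the associated \emph{maximal operator},
$$
\sM_{k,\rho}(\bphi,N)=\Bigl(\int_{\T_k}\sup_{\vy\in\T_{d-k}}|S_{\bphi}(\vx,\vy;N)|^\rho\,d\vx\Bigr)^{1/\rho}.
$$
Estimating it is a problem intermediate between mean value theorems and pointwise bounds. The relevant parameters are
$$
s=s(d)=\frac{d(d+1)}2,\qquad \tau=\tau_k(\bphi)=\sum_{j=1}^k\deg\varphi_j .
$$
A neighbourhood of the origin gives $\sM_{k,\rho}(\bphi,N)\gg N^{1-\tau/\rho}$. The question is how small $\rho$ can be before this ceases to be the true size.

\subsection{Notation}
Both $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$. The constant $c$ may depend on $d$ and on any parameter which has been declared fixed, such as $\eps$ or $\rho$. We write $\lambda$ for the Haar probability measure on a torus, $\|z\|$ for the distance from $z$ to $\Z$, and $|\bxi|$ for the maximum norm of a real vector. For $\vu\in\T_d$ we set
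$$
\sS_d(\vu;N)=\sum_{n=1}^N\e(u_1n+\cdots+u_dn^d).
$$

\subsection{Previous results}
The analogous quadratic problem is treated in \cite{Barr,Bak2,BCS}. In general degree, building on work of Chen and Shparlinski \cite{ChSh}, Baker, Chen and Shparlinski \cite[Theorem~1.1]{BCS} proved that
\begin{equation}\label{eq:sharp}
\sM_{k,\rho}(\bphi,N)=N^{1-\tau/\rho+o(1)}
\end{equation}
for $\rho\ge2s(d)+d-k$. Recently X.~Chen, Miao, Yuan and Zhao \cite[Theorem~1.2]{CMYZ} removed the term $d-k$. They also observed that an inverse theorem of Hu \cite{Hu} improves \cite[Theorem~1.2]{BCS}. Altogether, \eqref{eq:sharp} is known for
\begin{equation}\label{eq:known}
\rho\ge\min\{2s(d),\ \tau d(d-1),\ \tau2^{d-1}\}.
\end{equation}
For $d\ge6$ this reads $\rho\ge d(d-1)$ if $\tau=1$, and $\rho\ge d(d+1)$ otherwise.

The number $2s(d)$ comes from the Vinogradov Mean Value Theorem of Bourgain, Demeter and Guth \cite{BDG} and Wooley \cite{Wool1,Wool2},
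\begin{equation}\label{eq:VMVT}
\int_{\T_d}|\sS_d(\vu;N)|^{2s}\,d\vu\le N^{s+o(1)}.
\end{equation}
It shows that $|\sS_d(\vu;N)|\ge N/K$ on a set of measure at most $N^{-s+o(1)}K^{2s}$.

\subsection{New bounds}
Define
$$
w(d)=2s(d)+32d^{2/3},\qquad
\rho_k(\bphi)=\min\Bigl\{2s(d),\ \frac{\tau_k(\bphi)}{\tau_k(\bphi)+1}\,w(d)\Bigr\}.
$$

\begin{theorem}\label{thm:main}
Let $d\ge3$, $1\le k<d$, and let $\bphi$ be as in \eqref{eq:phi}. For every fixed $\rho>\rho_k(\bphi)$,
$$
\sM_{k,\rho}(\bphi,N)=\bigl(c_{k,\rho}(\bphi)+o(1)\bigr)N^{1-\tau_k(\bphi)/\rho},\qquad N\to\infty,
$$
where the constant $c_{k,\rho}(\bphi)$, given by \eqref{eq:constant}, is positive and finite. For $0<\rho\le\rho_k(\bphi)$ we have
$\sM_{k,\rho}(\bphi,N)\le N^{1-\tau_k(\bphi)/\rho_k(\bphi)+o(1)}$.
\end{theorem}

For fixed $\tau$ and large $d$, the threshold \eqref{eq:known} is thus multiplied by a factor tending to $\tau/(\tau+1)$. The range is wider than \eqref{eq:known} when $\tau=1$ and $d\ge16$, and whenever $2\le\tau\le d^{4/3}/32$. In particular, it is wider for every ordering $\bphi$ if $k\le d^{1/3}/32$. For example, when $d=100$ and $\tau=1,2,3$, the thresholds $9900$, $10100$, $10100$ drop below $5395$, $7193$, $8093$. For all $d$, $k$ and $\bphi$, the theorem replaces the factor $N^{o(1)}$ in \eqref{eq:sharp} by an asymptotic formula when $\rho>2s(d)$.

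Theorem~\ref{thm:main} rests on the following estimate for large values.

\begin{theorem}\label{thm:level}
Fix $d\ge3$ and $\eps>0$. For all integers $N\ge1$ and real $K\ge1$,
\begin{multline*}
\lambda\bigl(\{\vu\in\T_d:\ |\sS_d(\vu;N)|\ge N/K\}\bigr)\\
\ll N^{-s(d)}K^\eps\Bigl(K^{s(d)+2}+\min\bigl\{K^{2s(d)},\,K^{w(d)}N^{-1}\bigr\}\Bigr).
\end{multline*}
\end{theorem}

The term $K^{s(d)+2}$ accounts for the major arcs. Apart from it, we save a factor $NK^{-32d^{2/3}}$ over the consequence of \eqref{eq:VMVT} stated above.

We do not determine the optimal range of $\rho$. The next result limits how far it can extend.

\begin{theorem}\label{thm:nec}
Let $d\ge3$, $1\le k<d$, $\rho>0$, and let $\bphi$ be as in \eqref{eq:phi}. If $\sM_{k,\rho}(\bphi,N)\ll N^{1-\tau_k(\bphi)/\rho}$, then
$$
\rho\ge2\tau_k(\bphi)\qquad\text{and}\qquad \rho>dk-\frac{k(k-1)}2+1 .
$$
\end{theorem}

Here is the idea behind Theorem~\ref{thm:level}. If a polynomial $f$ has a large sum of length $N$, then most of the polynomials $f(pT+b)$, with $p$ a prime of size $P$, have large sums of length $N/P$. Either different primes lead to essentially different polynomials, and we gain almost a factor $P$, or there are many coincidences. We show that the coincidences produce large sums of length $NP$. This alternative then repeats itself at ever greater lengths, until it contradicts the known structure of very long large sums.

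Lifting phases related by prime dilations to a larger scale is a device from the Fourier uniformity problem for multiplicative functions, see \cite{MRT,MRTTZ} and especially Walsh \cite{Walsh}. We combine it with the Hal\'asz--Montgomery method and with the approach of Postnikov and Korobov to prime power moduli. The reproducing kernel which removes the supremum is used as in \cite{CMYZ,Hu}.

\section{Bounds of Weyl sums}

We identify $\vu\in\T_d$ with the polynomial $f(T)=u_1T+\cdots+u_dT^d$, taken modulo $\Z[T]$ and modulo constants. For integers $a\ge1$ and $b$, let
$$
f_{a,b}(T)=f(aT+b),\qquad D_af=f_{a,0}.
$$
The map $f\mapsto f_{a,b}$ is a surjective endomorphism of $\T_d$, so taking preimages under it preserves $\lambda$. It is bijective when $a=1$. The kernel of $D_a$ is the group
$$
\cG_a=\Bigl\{\sum_{j=1}^dc_j(T/a)^j:\ c_1,\ldots,c_d\in\Z\Bigr\},\qquad \#\cG_a=a^s.
$$
Finally, with the maximum taken over intervals $J$, we put
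$$
W(f;L)=\max_{J\subseteq[-L,L]}\Bigl|\sum_{n\in J}\e(f(n))\Bigr|.
$$

\subsection{Approximations of Weyl sums}
For $\vr\in(\Q/\Z)^d$ of order $q$ and for $\bxi\in\R^d$, let
$$
\sG(\vr)=q^{-1}\sS_d(\vr;q),\qquad \sI(\bxi)=\int_0^1\e(\xi_1z+\cdots+\xi_dz^d)\,dz .
$$
The first lemma is contained in \cite[Theorems~7.1--7.3]{Vau}.

\begin{lemma}\label{lem:approx}
We have $\sG(\vr)\ll q^{-1/d+\eps}$ for any fixed $\eps>0$, and $\sI(\bxi)\ll(1+|\bxi|)^{-1/d}$. If $u_j=r_j+\xi_jN^{-j}$ for $1\le j\le d$, then
$$
\sS_d(\vu;N)=N\sG(\vr)\sI(\bxi)+O\bigl(q(1+|\bxi|)\bigr).
$$
\end{lemma}

We also need the convergence exponents in Tarry's problem. They are due to Hua and to Arkhipov, Chubarikov and Karatsuba, see \cite[Theorems~1.3 and~2.4]{ACK}.

\begin{lemma}\label{lem:Tarry}
For $d\ge3$ and $\gamma>s+2$, both $\sum_{\vr\in(\Q/\Z)^d}|\sG(\vr)|^\gamma$ and $\int_{\R^d}|\sI(\bxi)|^\gamma d\bxi$ are finite.
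\end{lemma}

\subsection{Bounds of rational sums}
The following consequence of \eqref{eq:VMVT} is \cite[Theorem~5]{Bou}.

\begin{lemma}\label{lem:Vin}
Fix $r\ge3$, $2\le j\le r$ and $\eps>0$. If $\vu\in\T_r$ and $|u_j-a/Q|\le Q^{-2}$ with $\gcd(a,Q)=1$, then
$$
\sS_r(\vu;V)\ll V^{1+\eps}\bigl(Q^{-1}+V^{-1}+QV^{-j}\bigr)^{1/(r(r-1))}.
$$
\end{lemma}

For phases in $\cG_q$ we can lower the degree before applying it.

\begin{lemma}\label{lem:kernel}
Let $q>d$ be prime, let $g\in\cG_q\setminus\{0\}$, and let $a,\ell\ge1$ and $b$ be integers with $q\nmid a$. If $L\ge q^{3\ell}$ and the interval $J$ contains at most $L$ integers, then
$$
\sum_{n\in J}\e(g(an+b))\ll L\bigl(q^{-1/2}+q^{-\ell^3/d^2}\bigr).
$$
\end{lemma}

\begin{proof}
Let $q^m$ be the order of $g$, so that $1\le m\le d$. The polynomial $q^mg\in\Z[T]$ is nonzero modulo $q$, while its coefficients of degree less than $m$ are divisible by $q$. Hence its degree modulo $q$ is at least $m$. The same is true of $F(T)=q^mg(aT+b)$.

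Suppose that $m<3\ell$. The complete sum of $\e(F(n)/q^m)$ is $O(q^{m-1/2})$. For $m=1$ this is the Weil bound. For $m\ge2$ write $n=u+q^{m-1}v$ and sum over $v$; only those $u$ with $q\mid F'(u)$ survive. Our sum is therefore $O(Lq^{-1/2}+q^m)$, and $q^m\le L/q$.

Now let $m\ge3\ell$, and put $r=\lfloor m/\ell\rfloor\ge3$ and $V=\lceil q^{3\ell/2}\rceil$. After discarding at most $q^\ell V\ll Lq^{-1/2}$ integers, we split $J$ into at most $L/V$ progressions $\{u+q^\ell v:1\le v\le V\}$, where $u$ runs over blocks of $q^\ell$ consecutive integers. With $F_i=F^{(i)}/i!$ we have
$$
\frac{F(u+q^\ell v)}{q^m}\equiv\sum_{i=0}^r\frac{F_i(u)}{q^{m-\ell i}}\,v^i\pmod 1 .
$$
Since $r-1\le m$ and $q>d$, the polynomial $F_{r-1}$ is nonzero modulo $q$. So, for all but a proportion $O(1/q)$ of the $u$, the coefficient of $v^{r-1}$ has exact denominator $Q=q^{m-\ell(r-1)}\in[q^\ell,q^{2\ell})$. Here $Q^{-1}+V^{-1}+QV^{1-r}\ll q^{-\ell}$. For these $u$, Lemma~\ref{lem:Vin} with a small $\eps$ shows that the sum over $v$ is
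$$
\ll V^{1+\eps}q^{-\ell/(r(r-1))}\ll Vq^{-\ell/r^2}\le Vq^{-\ell^3/d^2}.
$$
The other $u$ are estimated trivially.
\end{proof}

\subsection{Structure of large Weyl sums}
We measure how close $f$ is to a rational polynomial by its \emph{height} $H(f;N)$, defined by
$$
H_m(f;N)=\max\Bigl\{m,\ \max_{1\le j\le d}N^j\|mu_j\|\Bigr\},\qquad H(f;N)=\min_{m\ge1}H_m(f;N).
$$
In this language, a theorem of Baker \cite[Theorem~4]{Bak1} (see also \cite[Lemma~2.6]{BCS}) reads as follows.

\begin{lemma}\label{lem:Baker}
Fix $\eps>0$. If $|\sS_d(f;N)|\ge A>N^{1-1/(2d(d-1))+\eps}$, then $H(f;N)\le(N/A)^dN^{o(1)}$.
\end{lemma}

Large sums of small height are easy to count.

\begin{lemma}\label{lem:major}
There is $c_0=c_0(d)>0$ such that, for fixed $\gamma>s+2$ and all $A>0$,
$$
\lambda\bigl(\{f:\ |\sS_d(f;N)|\ge A,\ H(f;N)\le c_0A\}\bigr)\ll N^{\gamma-s}A^{-\gamma}.
$$
\end{lemma}

\begin{proof}
For $f$ in this set we can write $u_j=r_j+\xi_jN^{-j}$ with $q(1+|\bxi|)\le2c_0A$, where $q$ is the order of $\vr$. If $c_0$ is small, Lemma~\ref{lem:approx} gives $|\sG(\vr)\sI(\bxi)|\ge A/(2N)$. So the measure is at most
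$$
N^{-s}(2N/A)^\gamma\sum_{\vr}|\sG(\vr)|^\gamma\int_{\R^d}|\sI(\bxi)|^\gamma\,d\bxi,
$$
and Lemma~\ref{lem:Tarry} applies.
\end{proof}

Next we show that the substitutions $f\mapsto f_{p,b}$ nearly always preserve the height up to a constant factor.

\begin{lemma}\label{lem:height}
\textup{(i)} Fix $C\ge1$. If $aL\le CN$ and $|b|\le CN$, then $H_m(f_{a,b};L)\ll H_m(f;N)$ for every $m$.

\textup{(ii)} There is $c_1=c_1(d)\ge4$ with the following property. If $P,Q\ge1$, $N\ge c_1P^2Q^2$ and $H(f;N)>c_1Q$, then at most $1+\log_2Q$ primes $p\in(P,2P]$ satisfy $H(f_{p,b};N/P)\le Q$ for some $0\le b<p$.
\end{lemma}

\begin{proof}
(i) Write $mf=R+\beta$, where $R\in\Z[T]$ and $\beta$ has coefficients $|\beta_i|\le H_m(f;N)N^{-i}$. The coefficient of $T^j$ in $\beta(aT+b)$ is
$$
a^j\sum_{i\ge j}\binom ij\beta_ib^{i-j}\ll H_m(f;N)(a/N)^j\ll H_m(f;N)L^{-j}.
$$

(ii) Suppose that there are more such primes, and take one of them, $p'$, with $H_{m'}(f_{p',b'};N/P)\le Q$. As $m'$ has at most $\log_2Q$ prime factors, there is another, $p\nmid m'p'$, with $H_m(f_{p,b};N/P)\le Q$. Choose $0\le t<pp'$ with $t\equiv b\pmod p$ and $t\equiv b'\pmod{p'}$, and let $v_1,\ldots,v_d$ be the coefficients of $f_{1,t}$.

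The polynomial $f_{p,t}$ has coefficients $p^jv_j$, and it is a translate of $f_{p,b}$ by an integer of size at most $2P\le N/P$. By (i), $H_m(f_{p,t};N/P)\ll Q$, and similarly for $p'$. Thus there are integers $r_j,r_j'$ with
$$
v_j-\frac{r_j}{mp^j}\ll\frac Q{mN^j},\qquad v_j-\frac{r_j'}{m'(p')^j}\ll\frac Q{m'N^j}.
$$
The two fractions differ by $O(Q^2/(mm'N^j))$. For large $c_1$ this is less than $1/(mm'(pp')^j)$, so they are equal. Since $p\nmid m'p'$, we get $p^j\mid r_j$. Hence $H_m(f_{1,t};N)\ll Q$. As $t\le N$, part (i) gives $H(f;N)\ll Q$, which is a contradiction for large $c_1$.
\end{proof}

\subsection{Large sums in a coset of $\cG_q$}\label{sec:coset}
Call a pair of real numbers $(\theta,\nu)$ \emph{admissible} if
$$
4<\nu\le d^2/5\qquad\text{and}\qquad\theta\ge6(d\nu)^{2/3}.
$$
Fix such a pair, let $K\to\infty$, and put
$$
N=K^\theta,\qquad P=K^\nu,\qquad \cP=\{p\text{ prime}:\ P<p\le2P\}.
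$$
Here $N$ need not be an integer.

Let $z=(2d^2/\nu)^{1/3}>2.15$ and $\ell=\lfloor z\rfloor+1$. Treating $z<3$ and $z\ge3$ separately, we find that
\begin{equation}\label{eq:ratio}
\theta/\nu\ge6\cdot2^{-1/3}z>4.7z>3\ell+1\ge10 .
\end{equation}
In particular $N/P\ge(2P)^{3\ell}$ for large $K$. Since $\nu/2>2$ and $\nu\ell^3/d^2>2$, we also have
$$
\Delta=P^{-1/2}+P^{-\ell^3/d^2}=o(K^{-2}).
$$
By Lemma~\ref{lem:kernel}, if $q\in\cP$, $g\in\cG_q\setminus\{0\}$ and $q\nmid a$, then
\begin{equation}\label{eq:orth}
\sum_{n\in J}\e(g(an+b))\ll\Delta L
\end{equation}
whenever $L\gg N/P$ and $J$ is an interval of length $O(L)$.

We combine this with Bombieri's form of the Hal\'asz--Montgomery inequality \cite[Chapter~1]{Mont}: in any inner product space,
\begin{equation}\label{eq:HM}
\sum_{i=1}^R|\langle v,v_i\rangle|^2\le\langle v,v\rangle\max_i\sum_{j=1}^R|\langle v_i,v_j\rangle| .
\end{equation}

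\begin{lemma}\label{lem:coset}
Fix $C\ge1$. The following bounds are uniform in $f\in\T_d$ and $q\in\cP$.

\textup{(i)} For any $a,b$ with $q\nmid a$, there are $O(K^2)$ elements $g\in\cG_q$ with $W((f+g)_{a,b};CN)\ge N/(CK)$.

\textup{(ii)} There are $O(K^2P)$ triples $(g,p,b)$ with $g\in\cG_q$, $p\in\cP\setminus\{q\}$ and $0\le b<p$ such that
$$
W((f+g)_{p,b};CN)\ge\frac N{CK}\qquad\text{and}\qquad W(f+g;3CNP)\le\frac{NP}{2CK}.
$$
\end{lemma}

\begin{proof}
(i) Let $g_1,\ldots,g_R$ be these elements, and let $J_i$ be intervals on which the maxima are attained. On the integers of $[-CN,CN]$ put
$$
v(n)=\e(f(an+b)),\qquad v_i(n)=\mathbf 1_{J_i}(n)\,\e(-g_i(an+b)).
$$
By \eqref{eq:orth} and \eqref{eq:HM}, $R(N/K)^2\ll N(N+R\Delta N)$. As $\Delta=o(K^{-2})$, this gives $R\ll K^2$.

(ii) Let $(g_i,p_i,b_i)$, $1\le i\le R$, be the triples. By the first condition there is an interval $J_i\subseteq[-3CNP,3CNP]$ such that the sum of $\e(f(n)+g_i(n))$ over $n\in J_i$ with $n\equiv b_i\pmod{p_i}$ has modulus at least $N/(CK)$. On the integers of $[-3CNP,3CNP]$ put $v(n)=\e(f(n))$ and
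$$
v_i(n)=\mathbf 1_{J_i}(n)\Bigl(\mathbf 1_{n\equiv b_i\ (\mathrm{mod}\ p_i)}-\frac1{p_i}\Bigr)\e(-g_i(n)).
$$
The second condition gives $|\langle v,v_i\rangle|\ge N/(2CK)$.

Fix $i$. Multiplying out the brackets expresses $\langle v_i,v_j\rangle$ through four sums over progressions in $J_i\cap J_j$, whose moduli divide $p_ip_j$. There are three cases.
\begin{itemize}
\item Let $p_j\ne p_i$. If $g_j\ne g_i$, each of the four terms is $O(\Delta N/P)$ by \eqref{eq:orth}. If $g_j=g_i$, the four main terms cancel and $\langle v_i,v_j\rangle\ll1\ll\Delta N/P$.
\item Let $p_j=p_i$ and $b_j\ne b_i$. The product of the two indicators vanishes. If $g_j\ne g_i$, the other three terms are $O(\Delta N/P)$. If $g_j=g_i$ they are $O(N/P)$, and this happens for at most $2P$ values of $j$.
\item Let $p_j=p_i$ and $b_j=b_i$. By (i) there are $O(K^2)$ such $j$. The inner product is $O(N)$ for $j=i$ and $O(\Delta N)$ otherwise.
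\end{itemize}
Thus $\sum_j|\langle v_i,v_j\rangle|\ll N+R\Delta N/P$, and \eqref{eq:HM} yields
$$
R(N/K)^2\ll NP\,(N+R\Delta N/P).
$$
Using $\Delta=o(K^{-2})$ once more, we obtain $R\ll K^2P$.
\end{proof}

\subsection{Frequency of large Weyl sums}
Let $\kappa\in\{0,d+1\}$. For $C,K,L\ge1$ define
$$
\cE_C(L)=\Bigl\{f\in\T_d:\ W(f;CL)\ge\frac L{CK},\ H(f;L)\ge\frac{K^\kappa}C\Bigr\},
$$
where the dependence on $K$ and $\kappa$ is suppressed. These sets increase with $C$. The condition on the height is vacuous for $\kappa=0$, and it removes the major arcs for $\kappa=d+1$. By Lemma~\ref{lem:height}(i), there is $C'$, depending only on $C$ and $d$, such that
\begin{equation}\label{eq:shift}
f\in\cE_C(L),\quad|b|\le L\quad\Longrightarrow\quad f_{1,b}\in\cE_{C'}(L).
\end{equation}
For $\theta>0$, with the convention $\log0=-\infty$, we set
$$
R_C(L)=L^s\lambda(\cE_C(L)),\qquad
\Phi_\kappa(\theta)=\sup_{C\ge1}\,\limsup_{K\to\infty}\frac{\log R_C(K^\theta)}{\log K}.
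$$

\begin{lemma}\label{lem:basic}
\textup{(i)} For $\theta>0$ we have $\Phi_{d+1}(\theta)\le\Phi_0(\theta)\le2s$.

\textup{(ii)} For $\theta>2d^2$ we have $\Phi_{d+1}(\theta)=-\infty$.

\textup{(iii)} For $\theta\ge4d$ we have $\Phi_0(\theta)\le\max\{\Phi_{d+1}(\theta),\,s+4\}$.
\end{lemma}

\begin{proof}
Fix $C$ and let $N=K^\theta$.

(i) Every interval of integers in $[-CN,CN]$ is a disjoint union of $O(\log N)$ dyadic intervals. There are $O(N/M)$ dyadic intervals of length $M$. By \eqref{eq:VMVT} and a translation, the sum over each of them has $2s$-th moment at most $M^sN^{o(1)}$. Hence $\int W(f;CN)^{2s}\,df\le N^{s+o(1)}$, and so $R_C(N)\le K^{2s+o(1)}$.

(ii) If $W(f;CN)\ge N/(CK)$, then $|\sS_d(f_{1,b};M)|\ge N/(CK)$ for some $b,M\ll N$. Since $N/(CK)\gg M^{1-1/(2d^2)}$, Lemma~\ref{lem:Baker} applies. Together with Lemma~\ref{lem:height}(i) it gives
$$
H(f;N)\ll H(f_{1,b};N)\ll(N/M)^dH(f_{1,b};M)\le K^{d+o(1)}.
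$$
So for $\kappa=d+1$ the set $\cE_C(N)$ is empty when $K$ is large.

(iii) We must bound the measure of the set of $f$ with $W(f;CN)\ge N/(CK)$ and $H(f;N)<K^{d+1}$. After shortening the interval slightly, we have $|\sS_d(f_{1,b};M)|\ge A=N/(2CK)$, where $b,M\ll N$ are multiples of $\lfloor N/(4CK)\rfloor$. There are $O(K^2)$ such pairs $(b,M)$. Also $H(f_{1,b};M)\ll K^{d+1}=o(A)$. By Lemma~\ref{lem:major}, each pair contributes $O(M^{\gamma-s}A^{-\gamma})=O(N^{-s}K^\gamma)$ for any fixed $\gamma>s+2$.
\end{proof}

We now come to the convexity inequality. It is essential that nothing is lost in the term $\Phi_\kappa(\theta+\nu)$.

\begin{lemma}\label{lem:convex}
Let $(\theta,\nu)$ be admissible. Suppose that $\kappa=0$, or that $\kappa=d+1$ and $\theta\ge4d$. Then
$$
2\Phi_\kappa(\theta)\le\Phi_\kappa(\theta-\nu)+\max\bigl\{\Phi_\kappa(\theta+\nu),\ \Phi_\kappa(\theta)+2-\nu\bigr\}.
$$
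\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{sec:coset} and fix $C$. Below, $C\le C_1\le C_2\le C_3$ are constants independent of $K$, each sufficiently large in terms of the preceding one.

\emph{Step 1: passing to length $N/P$.} Let $f\in\cE_C(N)$. Choose an interval $J\subseteq[-CN,CN]$ for which $Z=\sum_{n\in J}\e(f(n))$ satisfies $|Z|\ge N/(CK)$, and let $Z(p,b)$ be the part of this sum with $n\equiv b\pmod p$. The large sieve \cite[Chapter~7]{IK} gives
$$
\sum_{p\in\cP}p\sum_{b=0}^{p-1}\Bigl|Z(p,b)-\frac Zp\Bigr|^2\ll(N+P^2)N\ll N^2.
$$
Hence, for all but $O(K^2P)$ pairs $(p,b)$,
$$
W(f_{p,b};2CN/P)\ge|Z(p,b)|\ge\frac N{4CKP}.
$$
If $\kappa=d+1$, then $\theta-2\nu>4\theta/5>2\kappa$ by \eqref{eq:ratio}, so Lemma~\ref{lem:height}(ii) applies with $Q=K^\kappa/C_1$. It shows that $H(f_{p,b};N/P)\ge K^\kappa/C_1$ for all $b$, unless $p$ is one of $O(\log K)$ primes. Since $\#\cP\gg P/\log P$ and $\nu>4$, in both cases
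$$
\frac1{\#\cP}\sum_{p\in\cP}\frac1p\,\#\{0\le b<p:\ f_{p,b}\in\cE_{C_1}(N/P)\}\ge\frac12 .
$$
We integrate this over $f\in\cE_C(N)$. Note that $f_{p,b}=D_p(f_{1,b})$, and that $f_{1,b}$ lies in $\cE=\cE_{C_1}(N)$ by \eqref{eq:shift}. We obtain
$$
\frac{\lambda(\cE_C(N))}2\le\frac1{\#\cP}\sum_{p\in\cP}\lambda\bigl(\cE\cap D_p^{-1}\cE_{C_1}(N/P)\bigr)
=\int_{\cE_{C_1}(N/P)}\frac1{\#\cP}\sum_{p\in\cP}\Lambda_p(h)\,dh,
$$
where $\Lambda_p(h)=p^{-s}\#\{f\in\cE:\ D_pf=h\}$. By the Cauchy inequality,
\begin{equation}\label{eq:CS}
\lambda(\cE_C(N))^2\ll\frac{\lambda(\cE_{C_1}(N/P))}{(\#\cP)^2}\sum_{p,q\in\cP}I_{p,q},\qquad
I_{p,q}=\int_{\T_d}\Lambda_p\Lambda_q .
\end{equation}

\emph{Step 2: equal primes.} Lemma~\ref{lem:coset}(i) with $(a,b)=(1,0)$ gives $\Lambda_q\ll K^2P^{-s}$. Since $\int\Lambda_q=\lambda(\cE)$, it follows that
\begin{equation}\label{eq:diag}
I_{q,q}\ll K^2P^{-s}\lambda(\cE).
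\end{equation}

\emph{Step 3: distinct primes and length $NP$.} Let $p\ne q$. As $D_q$ permutes $\cG_p$, we have
$$
\Lambda_p(D_{pq}f)=p^{-s}\sum_{g\in\cG_p}\mathbf 1_{\cE}(D_q(f+g)).
$$
Likewise $\Lambda_q(D_{pq}f)$ is the average of $\mathbf 1_{\cE}(D_p(f+g'))$ over $g'\in\cG_q$. We multiply these formulas and integrate over $f$. Since $D_pg=D_qg'=0$, taking $f+g+g'$ as the new variable gives
$$
I_{p,q}=\lambda\bigl(\{f:\ D_pf\in\cE,\ D_qf\in\cE\}\bigr).
$$
Given $0\le b<p$, write $qt=b+pt'$ with $0\le t<p$ and $0\le t'<q$, and replace $f$ by $f_{1,qt}$. We have
$$
D_q(f_{1,qt})=(D_qf)_{1,t},\qquad D_p(f_{1,qt})=(f_{p,b})_{1,t'}.
$$
So \eqref{eq:shift} shows that, for every $b$,
$$
I_{p,q}\le\lambda\bigl(\{f:\ D_qf\in\cE_{C_2}(N),\ f_{p,b}\in\cE_{C_2}(N)\}\bigr).
$$
Any $f$ in the last set has $H(f;NP)\gg H(D_qf;N)\gg K^\kappa$ by Lemma~\ref{lem:height}(i). Hence it belongs either to $\cE_{C_3}(NP)$ or to
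$$
\cB_{p,b}=\Bigl\{f:\ W(f_{p,b};C_2N)\ge\frac N{C_2K},\ W(f;3C_2NP)\le\frac{NP}{2C_2K}\Bigr\}.
$$
Averaging over $b$, we get
\begin{equation}\label{eq:offdiag}
I_{p,q}\le\lambda(\cE_{C_3}(NP))+\frac1P\sum_{b=0}^{p-1}\lambda\bigl(\cB_{p,b}\cap D_q^{-1}\cE_{C_2}(N)\bigr).
\end{equation}
The set $D_q^{-1}\cE_{C_2}(N)$ is a union of cosets of $\cG_q$ and has measure $\lambda(\cE_{C_2}(N))$. Therefore, by Lemma~\ref{lem:coset}(ii),
\begin{equation}\label{eq:bad}
\begin{split}
\sum_{p\ne q}\sum_{b=0}^{p-1}&\lambda\bigl(\cB_{p,b}\cap D_q^{-1}\cE_{C_2}(N)\bigr)\\
&=q^{-s}\int_{D_q^{-1}\cE_{C_2}(N)}\ \sum_{g\in\cG_q}\sum_{p\ne q}\sum_{b=0}^{p-1}\mathbf 1_{\cB_{p,b}}(f+g)\,df\\
&\ll K^2P^{1-s}\lambda(\cE_{C_2}(N)).
\end{split}
\end{equation}

We insert \eqref{eq:diag}, \eqref{eq:offdiag} and \eqref{eq:bad} into \eqref{eq:CS}, and multiply by $N^{2s}=(N/P)^s(NP)^s$. The result is
$$
R_C(N)^2\ll R_{C_3}(N/P)\Bigl(R_{C_3}(NP)+\frac{K^2\log P}P\,R_{C_3}(N)\Bigr).
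$$
The lemma follows on taking logarithms, letting $K\to\infty$, and then taking the supremum over $C$.
\end{proof}

It remains to iterate this inequality. Define
$$
\Psi(\theta)=\begin{cases}\theta+\Phi_0(\theta),&0<\theta<4d,\\ \theta+\Phi_{d+1}(\theta),&\theta\ge4d.\end{cases}
$$

\begin{lemma}\label{lem:iterate}
For every $\theta>0$ we have $\Psi(\theta)\le w(d)$.
\end{lemma}

\begin{proof}
We first show that every admissible pair $(\theta,\nu)$ satisfies
\begin{equation}\label{eq:step}
\Psi(\theta)\le\max\{\Psi(\theta-\nu)+2,\ 2s+14\}.
\end{equation}
Keep $\nu$ fixed, and call $\theta$ \emph{slow} for $\kappa$ if
$$
\Phi_\kappa(\theta)>\Phi_\kappa(\theta-\nu)+2-\nu .
$$
Suppose that $\theta$ is slow and that Lemma~\ref{lem:convex} applies. Then $\Phi_\kappa(\theta)$ is finite, and by that lemma so is $\Phi_\kappa(\theta-\nu)$. The maximum in the lemma cannot be attained by its second entry. Hence
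$$
\Phi_\kappa(\theta+\nu)-\Phi_\kappa(\theta)\ge\Phi_\kappa(\theta)-\Phi_\kappa(\theta-\nu)>2-\nu .
$$
The hypotheses of the lemma persist when $\theta$ increases. So all of $\theta+\nu,\theta+2\nu,\ldots$ are slow.

For $\kappa=d+1$ this contradicts Lemma~\ref{lem:basic}(ii). Consequently
\begin{equation}\label{eq:fast}
\Phi_{d+1}(\theta)\le\Phi_{d+1}(\theta-\nu)+2-\nu\qquad(\theta\ge4d).
\end{equation}
Together with $\Phi_{d+1}\le\Phi_0$, this proves \eqref{eq:step} for $\theta\ge4d$.

Now let $\theta<4d$. If $\theta$ is not slow for $\kappa=0$, then \eqref{eq:step} is immediate. Otherwise let $\theta'$ be the first of $\theta+\nu,\theta+2\nu,\ldots$ which is at least $4d$. By \eqref{eq:ratio}, $\theta'\le5d$. Since $\theta'$ is slow for $\kappa=0$, we see from \eqref{eq:fast} that $\Phi_0(\theta')>\Phi_{d+1}(\theta')$. So $\Phi_0(\theta')\le s+4$ by Lemma~\ref{lem:basic}(iii). The function $t+\Phi_0(t)$ increases along a progression of slow points, and hence
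$$
\Psi(\theta)\le\theta'+\Phi_0(\theta')\le s+5d+4\le2s+14 .
$$
This proves \eqref{eq:step}.

By Lemma~\ref{lem:basic}, $\Psi(\theta)=-\infty$ for $\theta>2d^2$, and $\Psi(\theta)\le2s+16d^{2/3}$ for $\theta<16d^{2/3}$. For $16d^{2/3}\le\theta\le2d^2$, the choice $\nu=(\theta/6)^{3/2}/d$ is admissible, and
$$
(\theta-\nu)^{-1/2}-\theta^{-1/2}\ge\frac\nu{2\theta^{3/2}}=\frac1{2\cdot6^{3/2}d}>\frac1{30d}.
$$
We replace $\theta$ by $\theta-\nu$ repeatedly, choosing $\nu$ in this way each time. We reach the range $\theta<16d^{2/3}$, that is, $\theta^{-1/2}>d^{-1/3}/4$, after at most $7.5d^{2/3}+1$ steps. Thus \eqref{eq:step} gives
$$
\Psi(\theta)\le2s+16d^{2/3}+2\bigl(7.5d^{2/3}+1\bigr)\le2s+32d^{2/3},
$$
as required.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:level}}
We may assume that $N$ is large and that $K\le N$, since otherwise the bound is trivial. If $K\le N^{1/(3d^2)}$ and $|\sS_d(f;N)|\ge N/K$, then Lemma~\ref{lem:Baker} gives $H(f;N)\le K^dN^{o(1)}\le c_0N/K$. In this range Lemma~\ref{lem:major} bounds the measure by $O(N^{-s}K^{s+2+\eps})$.

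Let $N^{1/(3d^2)}<K\le N$, and fix a large integer $m$. We increase $K$ to the nearest number $N^{j/m}$ with $1\le j\le m$. This enlarges the set and multiplies $K$ by at most $K^{3d^2/m}$, which is acceptable if $m$ is large in terms of $d$ and $\eps$. So we may assume that $N=K^\theta$, with $\theta$ in a fixed finite set.

Our set lies in $\cE_1(N)$ with $\kappa=0$. By Lemma~\ref{lem:basic}(i), its measure is $O(N^{-s}K^{2s+\eps})$. If $\theta<4d$, then by Lemma~\ref{lem:iterate} the measure is also
$$
\ll N^{-s}K^{w(d)-\theta+\eps}=N^{-s-1}K^{w(d)+\eps}.
$$
If $\theta\ge4d$, the same lemma gives this bound for the part with $H(f;N)\ge K^{d+1}$. The remaining part has measure $O(N^{-s}K^{s+2+\eps})$ by Lemma~\ref{lem:major}. \qed

\subsection{Level sets of the maximal operator}
Put
$$
F_N(\vx)=N^{-1}\sup_{\vy\in\T_{d-k}}|S_{\bphi}(\vx,\vy;N)|.
$$

\begin{lemma}\label{lem:proj}
For fixed $\eps>0$ and all $K\ge1$,
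$$
\lambda\bigl(\{\vx\in\T_k:\ F_N(\vx)\ge1/K\}\bigr)\ll N^{-\tau}K^{\rho_k(\bphi)+\eps}.
$$
\end{lemma}

\begin{proof}
Denote this measure by $\mu$, and write the bound of Theorem~\ref{thm:level} as $N^{-s}B(K)$. Note that $B(K)/K^2$ is increasing and that $B(2K)\ll B(K)$.

As a function of $\vy$, the sum $S=S_{\bphi}(\vx,\vy;N)$ equals its convolution with a product $V$ of de la Vall\'ee Poussin kernels of orders $N^{\deg\varphi_j}$, $k<j\le d$. We have $\int|V|\le3^d$ and $V\ll N^{s-\tau}$. Let $A=N/K$ and $c=3^{-d}/2$. The points where $|S|<cA$ contribute at most $A/2$ to the convolution. Hence $F_N(\vx)\ge1/K$ implies
$$
A\ll N^{s-\tau}\int_{\T_{d-k}}|S|\,\mathbf 1_{|S|\ge cA}\,d\vy .
$$
We integrate over $\vx$ and split the range $cA\le|S|\le N$ dyadically. Theorem~\ref{thm:level} gives
$$
\mu\ll N^{-\tau}\sum_{i\ge0,\ 2^ic\le K}2^iB\bigl(K/(2^ic)\bigr)\ll N^{-\tau}B(K).
$$
Since also $\mu\le1$, we have
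$$
N^\tau\mu\ll K^\eps\bigl(K^{s+2}+\min\{K^{2s},\,N^\tau,\,K^{w(d)}N^{-1}\}\bigr).
$$
Finally, $s+2\le\rho_k(\bphi)$, and
$$
\min\{N^\tau,K^{w(d)}N^{-1}\}\le(N^\tau)^{1/(\tau+1)}(K^{w(d)}N^{-1})^{\tau/(\tau+1)}=K^{\tau w(d)/(\tau+1)}.
$$
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
From now on the arguments of $\sG$ and $\sI$ are listed in the order given by $\bphi$. For $\va\in(\Q/\Z)^k$ and $\bxi\in\R^k$ let
$$
\sG^*(\va)=\sup_{\vb\in(\Q/\Z)^{d-k}}|\sG(\va,\vb)|,\qquad
\sI^*(\bxi)=\sup_{\bzeta\in\R^{d-k}}|\sI(\bxi,\bzeta)|,
$$
and put $F(\va,\bxi)=\sG^*(\va)\sI^*(\bxi)$. The constant in the theorem is
\begin{equation}\label{eq:constant}
c_{k,\rho}(\bphi)=\|F\|_\rho=\Bigl(\sum_{\va\in(\Q/\Z)^k}\sG^*(\va)^\rho\int_{\R^k}\sI^*(\bxi)^\rho\,d\bxi\Bigr)^{1/\rho}.
\end{equation}

Let $\rho>\rho_k(\bphi)$ and $\eps=(\rho-\rho_k(\bphi))/2$. By Lemma~\ref{lem:proj}, uniformly in $N$ and in $0<\delta\le1$,
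\begin{equation}\label{eq:tail}
N^\tau\int_{\T_k}\min\{F_N(\vx),\delta\}^\rho\,d\vx\ll\int_0^\delta t^{\eps-1}\,dt\ll\delta^\eps .
\end{equation}

Now fix $\delta\in(0,1)$. By Lemma~\ref{lem:approx} there is $Q=Q(\delta)$ such that $|\sG(\va,\vb)\sI(\bxi,\bzeta)|\ge\delta/2$ implies
\begin{equation}\label{eq:compact}
(\va,\vb)\text{ has order at most }Q\qquad\text{and}\qquad|(\bxi,\bzeta)|\le Q.
\end{equation}
Consider the points
\begin{equation}\label{eq:local}
x_j=a_j+\xi_jN^{-\deg\varphi_j},\qquad y_j=b_j+\zeta_jN^{-\deg\varphi_{k+j}}.
\end{equation}
Uniformly under \eqref{eq:compact}, Lemma~\ref{lem:approx} gives
$$
N^{-1}S_{\bphi}(\vx,\vy;N)=\sG(\va,\vb)\sI(\bxi,\bzeta)+o(1).
$$
Conversely, a point with $|S_{\bphi}(\vx,\vy;N)|\ge\delta N$ has height $N^{o(1)}$ by Lemma~\ref{lem:Baker}. So, by Lemma~\ref{lem:approx}, for large $N$ it has the form \eqref{eq:local} with $|\sG(\va,\vb)\sI(\bxi,\bzeta)|\ge\delta/2$, and then \eqref{eq:compact} holds.

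For large $N$, the finitely many boxes in $\T_k$ given by $|\bxi|\le Q$, with $\va$ of order at most $Q$, are disjoint. Write $t_+=\max\{t,0\}$. By what we have just shown, $(F_N-\delta)_+$ vanishes outside these boxes, and on them it equals $(F(\va,\bxi)-\delta)_++o(1)$, uniformly. Also $(F-\delta)_+$ vanishes at all other $(\va,\bxi)$. Hence
$$
N^{\tau/\rho}\|(F_N-\delta)_+\|_\rho\to\|(F-\delta)_+\|_\rho,\qquad N\to\infty .
$$
Since $F_N=(F_N-\delta)_++\min\{F_N,\delta\}$, the Minkowski inequality and \eqref{eq:tail} give
$$
N^{\tau/\rho}\|F_N\|_\rho=\|(F-\delta)_+\|_\rho+O(\delta^{\eps/\rho})+o(1),
$$
where the implied constant does not depend on $\delta$. The left side is bounded, by \eqref{eq:tail} with $\delta=1$. Letting $\delta\to0$ and using monotone convergence, we conclude that $\|F\|_\rho$ is finite and that $N^{\tau/\rho}\|F_N\|_\rho\to\|F\|_\rho$. The limit is positive because $F(\mathbf 0,\bxi)\ge1/2$ for small $\bxi$.

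This proves the asymptotic formula. The bound for $\rho\le\rho_k(\bphi)$ follows from it, since $\sM_{k,\rho}(\bphi,N)$ is nondecreasing in $\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:nec}}
Fix $\va\in(\Q/\Z)^k$. By Lemma~\ref{lem:approx}, for large $N$ the points $\vx$ of \eqref{eq:local} with $|\bxi|\le1/(20d)$ contribute $\gg N^{-\tau}\sG^*(\va)^\rho$ to $\int F_N^\rho$. Any finite number of these boxes are eventually disjoint. So the hypothesis implies that $\sum_{\va}\sG^*(\va)^\rho$ converges. Put $\beta=dk-k(k-1)/2$. As $\sG^*\le1$, the second inequality follows if we show that the series diverges for $\rho=\beta+1$.

For a large prime $p$, consider the homomorphism $\cG_p\to(\Q/\Z)^k$ which sends $g$ to the coefficients of $\varphi_1,\ldots,\varphi_k$ in $g(T-1)$. Let $\cA_p$ be its image. The $k\times k$ integer matrix formed by these coefficients in $(T-1)^j$, $d-k<j\le d$, is nonsingular. Otherwise some nonzero polynomial with at most $d+1-k$ terms would vanish to order $d+1-k$ at $T=1$, contrary to Descartes' rule of signs. Hence for large $p$ the homomorphism is injective on the polynomials $\sum_{j>d-k}c_j(T/p)^j$, and $\#\cA_p\ge p^\beta$.

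The average of $\e(g(n))$ over $g\in\cG_p$ is $1$ if $p\mid n$ and $0$ otherwise. So $\sG(g)$ has average $1/p$. Translation does not change $|\sG(g)|$, and therefore the average of $\sG^*$ over $\cA_p$ is at least $1/p$. The point $\mathbf 0$ contributes at most $p^{-\beta}\le1/(2p)$ to this average. By the H\"older inequality,
$$
\sum_{\va\in\cA_p\setminus\{\mathbf 0\}}\sG^*(\va)^{\beta+1}\ge\#\cA_p\,(2p)^{-\beta-1}\gg\frac1p .
$$
The sets $\cA_p\setminus\{\mathbf 0\}$ are disjoint, so the series diverges.

In particular $\rho>2$. Taking $\vy=\mathbf 0$ and using orthogonality, we get $\sM_{k,\rho}(\bphi,N)\ge\sM_{k,2}(\bphi,N)\ge N^{1/2}$. This forces $\rho\ge2\tau$. \qed

\section{Comments}

A wide gap remains between Theorems~\ref{thm:main} and~\ref{thm:nec}, and closing it in general would be very difficult. For $k=1$ and $\varphi_1=T^d$, the estimate \eqref{eq:sharp} at $\rho=2\tau=2d$ already contains the conjectured bound
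$$
\int_0^1\Bigl|\sum_{n=1}^N\e(xn^d)\Bigr|^{2d}dx\le N^{d+o(1)},
$$
known as Hypothesis $K^*$.

A more modest question is whether $32d^{2/3}$ can be replaced by $2$ in Theorem~\ref{thm:level}. For $d\ge3$ no smaller number is possible, since sums of size $N^{1/2}$ occur on a set of measure $\gg1$. A positive answer would put the threshold below $2s(d)$ for every $k<d$. We have not been able to prove this, and for $d\le15$ or $\tau\ge d^{1/3}(d+1)/32$ our range of $\rho$ is no wider than \eqref{eq:known}. The exponent $2/3$ enters through Lemma~\ref{lem:kernel}: we need to save a fixed power of $q$ in a sum with modulus $q^d$, and Vinogradov's method achieves this for lengths of about $q^{cd^{2/3}}$.

\end{document}
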